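\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Kravitz sets and a Cauchy--Davenport theorem for dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p$ prime, a set $A\subseteq\ZZ/p\ZZ$ is called a Kravitz set if
\[A+A-2\cdot A=\{a+b-2c : a,b,c\in A\}\]
is not the whole group. Kravitz asked how large such a set can be and Ju recently showed that the answer is $(\frac14+o(1))p$. We prove that it is exactly $\lfloor (p+1)/4\rfloor$ for all sufficiently large $p$. This follows from a sharp inequality of Cauchy--Davenport type, valid for sets of every size, for an infinite family of sums of dilates.
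\end{abstract}

\section{Introduction}

For subsets $A$ and $B$ of an abelian group and an integer $\lambda$, write
\[A+B=\{a+b : a\in A,\ b\in B\},\qquad \lambda\cdot A=\{\lambda a : a\in A\}.\]
When $A$ and $B$ are nonempty subsets of $\ZZ/p\ZZ$ with $p$ prime, the Cauchy--Davenport theorem gives $|A+B|\geq\min\{|A|+|B|-1,p\}$. Since dilation by a nonzero residue is a bijection, it follows that
\[|c_1\cdot A+\dots+c_k\cdot A|\geq \min\{k(|A|-1)+1,\,p\}\]
for any integers $c_1,\dots,c_k$ not divisible by $p$. However, this takes no account of the fact that the summands are all dilates of one set. If $A$ is a long interval and the $c_i$ are small and coprime, then the sum is about $|c_1|+\dots+|c_k|$ times as large as $A$, provided there is room for it in the group.

Bukh~\cite{B08} proved that intervals are asymptotically optimal in the integers, and Fiz Pontiveros~\cite{F13} used rectification to obtain the corresponding result for $A+\lambda\cdot A$ when $A$ is a sufficiently sparse subset of $\ZZ/p\ZZ$ (see also the earlier work of Plagne~\cite{P11}). Dense sets can behave quite differently. It is also shown in~\cite{F13} that $A+2\cdot A$ need not be all of $\ZZ/p\ZZ$ even when $A$ has density close to $\frac12$, whereas intervals suggest a threshold of $\frac13$.

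A question of Kravitz asks what happens with one more summand. Say that $A\subseteq\ZZ/p\ZZ$ is a \emph{Kravitz set} if $A+A-2\cdot A\neq\ZZ/p\ZZ$ and let $M(p)$ be the largest size of such a set. Taking an interval shows that $M(p)\geq\lfloor (p+1)/4\rfloor$. Lev, Matolcsi, Pach and Varga~\cite{LMPV} proved that $M(p)\leq 2p/7$ for $p>3$ and, very recently, Ju~\cite{J26} confirmed Kravitz's conjecture that $M(p)=(\frac14+o(1))p$. Ju's error term comes from the arithmetic removal lemma and his result does not say what large Kravitz sets look like.

We determine $M(p)$ exactly for large $p$, as a special case of a more general inequality. Throughout, we fix a prime $\lambda$ and signs $\sigma_1,\dots,\sigma_\lambda\in\{1,-1\}$ and, for a subset $A$ of an abelian group, let
\[S(A)=\sigma_1\cdot A+\dots+\sigma_\lambda\cdot A+\lambda\cdot A.\]
Our main result is that intervals minimize $|S(A)|$ among all sets of any given size.

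\begin{thm}\label{thm:main}
If $p$ is a prime which is sufficiently large in terms of $\lambda$, then every nonempty $A\subseteq\ZZ/p\ZZ$ satisfies
\[|S(A)|\geq\min\{2\lambda(|A|-1)+1,\,p\}.\]
\end{thm}

With $\lambda=2$ and $\sigma_1=\sigma_2=-1$, this says that $|A+A-2\cdot A|\geq\min\{4|A|-3,p\}$. A Kravitz set therefore has $4|A|\leq p+2$ and, as $p$ is odd, we obtain the following.

\begin{cor}\label{cor:kravitz}
$M(p)=\lfloor (p+1)/4\rfloor$ for all sufficiently large primes $p$.
\end{cor}

More generally, suppose that each of $|c_1|,\dots,|c_k|$ is either $1$ or a prime and that those equal to $1$ make up at least half of $w=|c_1|+\dots+|c_k|$. By grouping the summands and combining Theorem~\ref{thm:main} with the Cauchy--Davenport theorem, we get the sharp bound $|c_1\cdot A+\dots+c_k\cdot A|\geq\min\{w(|A|-1)+1,p\}$ for all large $p$.

Most of the work goes into the following stability theorem. It implies, for instance, that a Kravitz set of size $(\frac14-o(1))p$ lies in an arithmetic progression of length $(\frac14+o(1))p$.

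\begin{thm}\label{thm:stab}
For every $\epsilon>0$, there is $\delta>0$ such that the following holds for all sufficiently large primes $p$. If $A\subseteq\ZZ/p\ZZ$ satisfies $|A|\geq\epsilon p$, $S(A)\neq\ZZ/p\ZZ$ and $|S(A)|\leq 2\lambda|A|+\delta p$, then $A$ is contained in an arithmetic progression of length at most $|A|+\epsilon p$.
\end{thm}

The dilation is easier to exploit on the circle $\TT=\RR/\ZZ$, where multiplication by $\lambda$ deletes the first digit in base $\lambda$ and so must eventually make a set expand. We prove the continuous form of Theorem~\ref{thm:main} in Section~\ref{sec:circle} and find the sets for which it is nearly tight in Section~\ref{sec:stab}. We then return to $\ZZ/p\ZZ$ in Section~\ref{sec:discrete}.

\section{The continuous inequality}\label{sec:circle}

Let $\mu$ be the Lebesgue measure on $\TT$. Every subset of $\TT$ that we consider will be a finite union of arcs, where an arc may be a single point and may or may not include its ends. For a positive integer $r$, we write $r^{-1}(X)=\{x\in\TT : rx\in X\}$, noting that $\mu(r^{-1}(X))=\mu(X)\leq\mu(r\cdot X)$.

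Kneser's inequality~\cite{K56} says that $\mu(X+Y)\geq\min\{\mu(X)+\mu(Y),1\}$ for nonempty $X,Y\subseteq\TT$. Since $X+Y=\TT$ whenever $\mu(X)+\mu(Y)>1$, it follows that if $X_1,\dots,X_k$ are nonempty and their sum is not $\TT$, then
\begin{equation}\label{eq:kneser}
\mu(X_1+\dots+X_k)\geq\mu(X_1)+\dots+\mu(X_k).
\end{equation}
We also use Kneser's theorem for finite abelian groups (see, for example,~\cite[Chapter 4]{N96}). This says that if $H$ is the stabilizer of a sum of nonempty sets $X_1+\dots+X_k$ and $X_i$ meets $a_i$ cosets of $H$, then the sum consists of at least $a_1+\dots+a_k-(k-1)$ cosets of $H$.

Call a positive integer $N$ a \emph{level} if either $\lambda=2$ or $N$ is a power of $\lambda$, where we allow $N=1$.

\begin{lem}\label{lem:fibre}
Let $N$ be a level and $0<s<1/\lambda$. If $X_1,\dots,X_\lambda\subseteq\ZZ/N\ZZ$ have densities greater than $\frac1\lambda-s,\frac1\lambda+s,\frac1\lambda,\dots,\frac1\lambda$, respectively, then $X_1+\dots+X_\lambda=\ZZ/N\ZZ$.
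\end{lem}

\begin{proof}
If not, the stabilizer of the sum has index $k>1$, where either $\lambda=2$ or $\lambda$ divides $k$. A set of density greater than $t$ meets at least $\lfloor tk\rfloor+1$ of its cosets. Hence, the number of cosets in the sum is at least
\[\lfloor k/\lambda-sk\rfloor+\lfloor k/\lambda+sk\rfloor+(\lambda-2)\lfloor k/\lambda\rfloor+1\geq (2k/\lambda-1)+(\lambda-2)k/\lambda+1=k,\]
a contradiction.
\end{proof}

Given $K\subseteq\TT$ and a level $N$, the \emph{fibre} over $y\in\TT$ is the set $\{x\in K : Nx=y\}$. After a translation, we may regard it as a subset of $\ZZ/N\ZZ$, whose density we denote by $\rho_N(y)$. Let
\[E_t=\{y : \rho_N(y)>t\},\qquad \ell(t)=\mu(E_t),\]
so that $E_0=N\cdot K$ and $\int_0^1\ell(t)\,dt=\int_\TT\rho_N\,d\mu=\mu(K)$. We also let $\Phi_N$ be the set of $y$ for which all $N$ solutions of $Nx=y$ lie in $S(K)$. Then $\mu(\Phi_N)\leq\mu(S(K))$ and $\Phi_N\neq\TT$ whenever $S(K)\neq\TT$.

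For $0<s<1/\lambda$, consider the $\lambda$ sets
\begin{equation}\label{eq:F}
F_1=E_{1/\lambda-s},\qquad F_2=E_{1/\lambda+s},\qquad F_i=E_{1/\lambda}\ \text{ for } 3\leq i\leq\lambda.
\end{equation}
Applying Lemma~\ref{lem:fibre} to their fibres gives
\begin{equation}\label{eq:full}
\sigma_1\cdot F_1+\dots+\sigma_\lambda\cdot F_\lambda+\lambda N\cdot K\subseteq\Phi_N.
\end{equation}
Define $m(s)$ to be $\mu(F_1)+\dots+\mu(F_\lambda)$ if $F_2$ is nonempty and $\mu(F_1)$ otherwise. As $F_2$ is the smallest of the $F_i$, we see from \eqref{eq:kneser} and \eqref{eq:full} that, provided $S(K)\neq\TT$,
\begin{equation}\label{eq:m}
m(s)\leq\begin{cases}\mu(S(K))-\mu(\lambda N\cdot K)&\text{if } F_2\neq\emptyset,\\ \mu(N\cdot K)&\text{if } F_2=\emptyset.\end{cases}
\end{equation}
On the other hand, if $u$ is the measure of the set of $s\in(0,1/\lambda)$ for which $F_2\neq\emptyset$, then
\begin{equation}\label{eq:int}
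\int_0^{1/\lambda}m(s)\,ds=\mu(K)+\Delta,\qquad\text{where}\qquad \Delta=u(\lambda-2)\ell(1/\lambda)-\int_{2/\lambda}^1\ell(t)\,dt.
\end{equation}
Note that $\Delta\geq0$. Indeed, the last integral vanishes unless $u=1/\lambda$ and it is always at most $(1-2/\lambda)\ell(1/\lambda)$.

The continuous inequality now follows from a suitable choice of level. The idea of following the dilates $2^j\cdot K$ until they are too large is due to Ju~\cite[Lemma 2.1]{J26}, who used it, one doubling at a time, to show that $K+K-2\cdot K=\TT$ when $\mu(K)>\frac14$.

\begin{thm}\label{thm:circle}
If $K\subseteq\TT$ and $S(K)\neq\TT$, then $\mu(S(K))\geq2\lambda\mu(K)$.
\end{thm}

\begin{proof}
We may assume that $\mu(K)>0$. Let $\beta=\mu(S(K))$, so that $\mu(K)\leq\beta/2$ by \eqref{eq:kneser}. Since $K$ contains an arc of positive length, $\lambda^j\cdot K=\TT$ for large $j$. There is therefore a power $N$ of $\lambda$ with
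\begin{equation}\label{eq:level}
\mu(N\cdot K)\leq\beta/2<\mu(\lambda N\cdot K).
\end{equation}
At this level, \eqref{eq:m} gives $m(s)\leq\beta/2$ for all $s$, so \eqref{eq:int} gives $\mu(K)\leq\beta/2\lambda$, as required.
\end{proof}

\section{The near-extremal sets}\label{sec:stab}

In this section, we show that a set for which Theorem~\ref{thm:circle} is nearly tight is close to the preimage of an arc. It will be convenient to work with a sequence of sets, suppressing the index, and to write $X\approx Y$ if $\mu(X\triangle Y)=o(1)$.

\begin{thm}\label{thm:circlestab}
Fix $\alpha>0$ and let $K$ run through a sequence of subsets of $\TT$ with $\mu(K)=\alpha+o(1)$, $S(K)\neq\TT$ and $\mu(S(K))\leq2\lambda\alpha+o(1)$. Then, along a subsequence, there are positive integers $r$ and arcs $I$ such that $K\approx r^{-1}(I)$.
\end{thm}

We need two more tools. The first is the case $\TT$ of Tao's inverse theorem for Kneser's inequality~\cite{T18}. This states that for every $\epsilon>0$ there is $\delta>0$ such that if $\mu(X)$, $\mu(Y)$ and $1-\mu(X)-\mu(Y)$ are all at least $\epsilon$ and $\mu(X+Y)\leq\mu(X)+\mu(Y)+\delta$, then there are a positive integer $r$ and arcs $I,J$ with $\mu(X\triangle r^{-1}(I))\leq\epsilon$ and $\mu(Y\triangle r^{-1}(J))\leq\epsilon$. The second deals with fibres of density close to $1/\lambda$, which just escape Lemma~\ref{lem:fibre}.

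\begin{lem}\label{lem:fibre2}
There is $\eta>0$, depending only on $\lambda$, with the following property. Let $N$ be a level divisible by $\lambda$ and let $X_1,\dots,X_\lambda,Y\subseteq\ZZ/N\ZZ$ have density at least $\frac1\lambda-\eta$. Suppose that $X_1$ meets every residue class modulo $\lambda$ and that either
\begin{enumerate}
\item[(i)] $Y$ also meets every residue class modulo $\lambda$, or
\item[(ii)] $\lambda=2$ and $X_2$ has more than $N/4$ elements of the same parity.
\end{enumerate}
Then $X_1+\dots+X_\lambda+\lambda\cdot Y=\ZZ/N\ZZ$.
\end{lem}

\begin{proof}
Suppose not and let the stabilizer $H$ of the sum have index $k>1$. If $X_i$ meets $a_i$ cosets of $H$ and $\lambda\cdot Y$ meets $b$, then Kneser's theorem gives
\begin{equation}\label{eq:cosets}
a_1+\dots+a_\lambda+b\leq k+\lambda-1.
\end{equation}
We have $a_i\geq k(\frac1\lambda-\eta)$ and $b\geq\frac k\lambda(\frac1\lambda-\eta)$, so $k\leq\lambda^2(\lambda-1)$ for $\eta$ sufficiently small. The case $\lambda=2$, $k=3$ is excluded by \eqref{eq:cosets}, since there $a_1,a_2\geq2$, and $k=\lambda$ is excluded by our assumption on $X_1$. Hence, $k=\lambda^2$.

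We now have $a_i\geq\lambda$ for all $i$, so that $b\leq\lambda-1$. But $b$ is the number of classes modulo $\lambda$ met by $Y$, so (i) fails and (ii) must hold. Then \eqref{eq:cosets} gives $a_2=2$ and, by (ii), the two classes modulo $4$ met by $X_2$ have the same parity. The sum is therefore invariant under the subgroup of index $2$, contradicting $k=4$.
\end{proof}

For the rest of this section, let $K$ be as in Theorem~\ref{thm:circlestab}. By Theorem~\ref{thm:circle}, we have $\mu(S(K))=2\lambda\alpha+o(1)$ and, in particular, $\lambda\alpha\leq\frac12$. We say that a level $N$, which may vary with $K$, is \emph{tight} if
\[\mu(N\cdot K)\leq\lambda\alpha+o(1)\qquad\text{and}\qquad\mu(\lambda N\cdot K)\geq\lambda\alpha-o(1)\]
and that it is \emph{thin} if $\int_{1/\lambda}^1\ell(t)\,dt=o(1)$. Since
\[\int_{N\cdot K}\left|\rho_N-\tfrac1\lambda\right|d\mu=\frac{\mu(N\cdot K)}{\lambda}-\mu(K)+2\int_{1/\lambda}^1\ell(t)\,dt,\]
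any level which is both tight and thin satisfies
\begin{equation}\label{eq:thin}
\mu(N\cdot K)=\lambda\alpha+o(1)\qquad\text{and}\qquad N\cdot K\approx\{y : \rho_N(y)\geq\tfrac1\lambda-\eta\}.
\end{equation}
The next lemma handles tight levels which are not thin.

\begin{lem}\label{lem:thick}
Suppose that $N$ is a tight level at which $\int_{1/\lambda}^1\ell(t)\,dt\geq2\gamma$ for some fixed $0<\gamma<1/\lambda$. Then $K\approx R^{-1}(I)$ for some positive integers $R$ and arcs $I$.
\end{lem}

\begin{proof}
By \eqref{eq:m} and tightness, $m(s)\leq\lambda\alpha+o(1)$ uniformly in $s$. Comparing with \eqref{eq:int}, we see that $\Delta=o(1)$ and that there is some $s\in[\gamma/2,\gamma]$ with $m(s)=\lambda\alpha+o(1)$. Let $F_1,\dots,F_\lambda$ be the corresponding sets \eqref{eq:F}. As $\ell$ is decreasing and at most $1$, our hypothesis gives $\ell(1/\lambda+\gamma)\geq\gamma$, so every $F_i$ has measure at least $\gamma$.

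The measures of the summands in \eqref{eq:full} add up to at least $2\lambda\alpha-o(1)$, while their sum is not $\TT$ and has measure at most $2\lambda\alpha+o(1)$. By \eqref{eq:kneser}, it follows that $\mu(\lambda N\cdot K)=\lambda\alpha+o(1)$ and that \eqref{eq:kneser} is tight up to $o(1)$ for every subcollection of these summands. In particular, Tao's theorem yields a positive integer $r$ and arcs $I_1,I_2$ with $F_1\approx r^{-1}(I_1)$ and $F_2\approx r^{-1}(I_2)$.

If $rx$ lies in the arc $\sigma_1\cdot I_1+\sigma_2\cdot I_2$ at distance at least $\zeta$ from its ends, then $r^{-1}(\sigma_1\cdot I_1)$ and $x-r^{-1}(\sigma_2\cdot I_2)$ overlap in measure at least $\min\{\zeta,\mu(I_1),\mu(I_2)\}$. Letting $\zeta$ tend to zero slowly, we deduce that $\sigma_1\cdot F_1+\sigma_2\cdot F_2$ contains $r^{-1}(I_0)$ for an arc $I_0$ of length $a=\mu(F_1)+\mu(F_2)-o(1)$.

Now let $Y$ be any of the other summands in \eqref{eq:full}. Then $I_0+r\cdot Y$ is not $\TT$ and has measure at most $a+\mu(Y)+o(1)$. But this measure is equal to
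\[\mu(r\cdot Y)+\sum_g\min\{g,a\},\]
where $g$ runs over the lengths of the gaps of $r\cdot Y$, and one of these gaps has length at least $a$. Thus, $\mu(r\cdot Y)=\mu(Y)+o(1)$ and the remaining gaps have total length $o(1)$. That is, $r\cdot Y$ lies in an arc of length $\mu(Y)+o(1)$.

We conclude that, for every $i$, there is an arc $I_i$ with $F_i\approx r^{-1}(I_i)$ and that $\lambda rN\cdot K$ lies in an arc $J$ of length $\lambda\alpha+o(1)$. Since $F_i\subseteq N\cdot K$, all but $o(1)$ of $I_i$ lies in $\lambda^{-1}(J)$. This set consists of $\lambda$ arcs of length $\alpha+o(1)$, separated by gaps of length at least $\frac1{2\lambda}-o(1)$, so $\mu(I_i)\leq\alpha+o(1)$. As these lengths add up to $\lambda\alpha+o(1)$, each of them is $\alpha+o(1)$. Set $R=rN$.

Suppose first that $\lambda\geq3$. Then $u\geq\gamma$ and $\ell(1/\lambda)=\alpha+o(1)$, so $\Delta=o(1)$ forces $\int_{2/\lambda}^1\ell(t)\,dt>0$ and hence $u=1/\lambda$. Therefore,
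\[o(1)=\Delta=\int_{F_3}\min\{1-\rho_N,\,1-2/\lambda\}\,d\mu\geq(1-2/\lambda)\int_{F_3}(1-\rho_N)\,d\mu,\]
so $K$ contains all but $o(1)$ of $N^{-1}(F_3)$. Both sets have measure $\alpha+o(1)$, so $K\approx R^{-1}(I_3)$.

Suppose instead that $\lambda=2$. The set $2R\cdot K$ lies in $J$, which has length $2\alpha+o(1)\leq\frac12+o(1)$, and its measure is at least $\mu(2N\cdot K)=2\alpha+o(1)$. Hence, $2R\cdot K\approx J$ and $\mu(4R\cdot K)=4\alpha-o(1)$. The level $2R$ is therefore tight and, by the first case of \eqref{eq:m}, it is also thin.

Since $\rho_R(z)$ is the average of $\rho_N$ over $r^{-1}(\{z\})$ and $\rho_N>\frac12+\frac\gamma2$ on $F_2\approx r^{-1}(I_2)$, we have $\rho_R>\frac12$ on all but $o(1)$ of $I_2$. Together with \eqref{eq:thin}, this shows that
\[D=\{2z : z\in I_2,\ \rho_R(z)>\tfrac12,\ \rho_{2R}(2z)\geq\tfrac12-\eta\}\]
is a subset of $2R\cdot K$ with $D\approx J$. The two parity classes of the fibre over $2z$ at level $2R$ are the fibres over $z$ and $z+\frac12$ at level $R$, so every fibre over $D$ has the property in part (ii) of Lemma~\ref{lem:fibre2}. If the fibre over some $y\in D$ met both parity classes, that lemma would give $\sigma_1y+\sigma_2\cdot D+2\cdot D\subseteq\Phi_{2R}$. By \eqref{eq:kneser}, we would then have
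\[4\alpha+o(1)\geq\mu(\Phi_{2R})\geq\mu(D)+\mu(2\cdot D)=6\alpha-o(1),\]
which is impossible. Hence, every $x\in K$ with $2Rx\in D$ has $Rx\in I_2$. This accounts for all but $o(1)$ of $K$, so $K\approx R^{-1}(I_2)$.
\end{proof}

It remains to find a level to which this lemma applies. We do so by showing that two consecutive tight levels cannot both be thin.

\begin{proof}[Proof of Theorem~\ref{thm:circlestab}]
The level $N$ given by \eqref{eq:level} is tight. If it is not thin, then Lemma~\ref{lem:thick} applies along a subsequence, so we may assume that it is thin. As $\rho_1$ is the indicator function of $K$, we eventually have $N>1$. By \eqref{eq:thin}, the level $N/\lambda$ is tight as well, so we may assume that it too is thin.

Now $(N/\lambda)\cdot K$ is contained in $\lambda^{-1}(N\cdot K)$ and, by \eqref{eq:thin}, both sets have measure $\lambda\alpha+o(1)$. Thus, for all $y\in N\cdot K$ outside a set of measure $o(1)$, every solution of $\lambda z=y$ lies in $(N/\lambda)\cdot K$. Equivalently, the fibre over $y$ at level $N$ meets every residue class modulo $\lambda$. Let $D$ be the set of such $y$ which also have $\rho_N(y)\geq\frac1\lambda-\eta$, so that $\mu(D)=\lambda\alpha-o(1)$. By part (i) of Lemma~\ref{lem:fibre2}, $S(D)\subseteq\Phi_N\neq\TT$. But then Theorem~\ref{thm:circle} gives
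\[2\lambda\alpha+o(1)\geq\mu(S(D))\geq2\lambda^2\alpha-o(1),\]
a contradiction.
\end{proof}

\section{The discrete inequality}\label{sec:discrete}

To pass from $\ZZ/p\ZZ$ to $\TT$, we replace each residue with a short arc. This is harmless after a suitable dilation and the deletion of a few elements, as we show by adapting the argument of Ju~\cite[Sections 3 and 4]{J26} (see Candela and Sisask~\cite{CS11} for earlier transference results of this kind). We use Green's removal lemma~\cite[Theorem 1.5]{G05}, which states that, for fixed $k\geq3$, if $X_1,\dots,X_k\subseteq\ZZ/p\ZZ$ admit only $o(p^{k-1})$ solutions of $x_1+\dots+x_k=0$ with $x_i\in X_i$, then all solutions can be destroyed by deleting $o(p)$ elements from each set. From now on, asymptotic notation refers to a sequence of sets $A\subseteq\ZZ/p\ZZ$ with $p\to\infty$.

\begin{lem}\label{lem:transfer}
Suppose that $S(A)\neq\ZZ/p\ZZ$. After dilating $A$ by a nonzero residue, there is $B\subseteq A$ with $|A\setminus B|=o(p)$ such that
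\[K=\bigcup_{b\in B}\left(\frac{b-1/2}{p},\frac{b+1/2}{p}\right)\subseteq\TT\]
satisfies $S(K)\neq\TT$ and $\mu(S(K))\leq|S(A)|/p+o(1)$.
\end{lem}

\begin{proof}
Let $p^\lambda f(v)$ be the number of solutions of $\sigma_1x_1+\dots+\sigma_\lambda x_\lambda+\lambda y=v$ with all variables in $A$. Writing $\widehat A(\xi)=\frac1p\sum_{a\in A}e^{-2\pi i\xi a/p}$, we have
\[f(v)=\sum_{\xi}\widehat A(\sigma_1\xi)\cdots\widehat A(\sigma_\lambda\xi)\widehat A(\lambda\xi)e^{2\pi i\xi v/p}.\]
By Parseval's identity, the absolute values of these terms sum to at most $1$, those with $|\widehat A(\lambda\xi)|\leq\theta$ contribute at most $\theta$ and there are at most $\theta^{-2}$ other values of $\xi$. If $\theta\to0$ sufficiently slowly, Dirichlet's theorem gives $d\neq0$ with $e^{2\pi i\xi d/p}=1+o(1)$ for all of these other $\xi$. Dilating so that $d=1$, we have $f(v+1)-f(v)=o(1)$ uniformly in $v$.

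Let $W$ be the complement of $S(A)$ and fix $t\in W$. Then $f(w+j)=o(1)$ uniformly over $w\in W$ and $|j|\leq\lambda$. For each such $j$, we may therefore apply the removal lemma to both of the equations
\[\sigma_1x_1+\dots+\sigma_\lambda x_\lambda+\lambda y-w=j,\qquad \sigma_1x_1+\dots+\sigma_\lambda x_\lambda+\lambda y=t+j,\]
where $x_i,y\in A$ and $w\in W$. This gives $B\subseteq A$ and $W'\subseteq W$, each obtained by deleting $o(p)$ elements, such that $t\in W'$ and $w+j\notin S(B)$ for all $w\in W'$ and $|j|\leq\lambda$. Every point of $S(K)$ is within $\lambda/p$ of a point $v/p$ with $v\in S(B)$. Hence, for each $w\in W'$, the arc of length $1/p$ centred at $w/p$ is disjoint from $S(K)$ and the lemma follows.
\end{proof}

We will use the following simple observation several times. Suppose that $X$ and $Y$ contain all but $o(p)$ elements of integer intervals $[x_0,x_1]$ and $[y_0,y_1]$ of length $\Omega(p)$ and let $c\in\{1,\lambda\}$. Then
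\begin{equation}\label{eq:bulk}
X+c\cdot Y\supseteq[x_0+cy_0+o(p),\ x_1+cy_1-o(p)].
\end{equation}
Indeed, for any fixed $\epsilon>0$, an integer lying at least $\epsilon p$ inside both ends of $[x_0+cy_0,x_1+cy_1]$ has $\Omega(p)$ representations using the full intervals, of which only $o(p)$ involve a missing element.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Consider a sequence with $|A|/p\to\alpha>0$, $S(A)\neq\ZZ/p\ZZ$ and $|S(A)|\leq2\lambda|A|+o(p)$. It suffices to show that, along a subsequence, $A$ lies in a progression of length $\alpha p+o(p)$.

Take $B$ and $K$ from Lemma~\ref{lem:transfer}. By Theorems~\ref{thm:circle} and~\ref{thm:circlestab}, we have $\lambda\alpha\leq\frac12$ and may assume that $K\approx r^{-1}(I)$. For every $\theta\in(-\frac12,\frac12)$, the set of $b$ with $(b+\theta)/p\in K$ is $B$. By averaging, there is some $\theta$ for which $B$ differs in $o(p)$ elements from $\{b : r(b+\theta)/p\in I\}$. If $p$ divided $r$, this set would be either empty or everything, so $p$ does not divide $r$ and the set is a progression. After dilating and translating, we may therefore assume that $A$ differs in $o(p)$ elements from $[-\alpha p/2,\alpha p/2]$.

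By \eqref{eq:bulk}, $S(A)$ contains an interval $[-h,h]$ with $h=\lambda\alpha p-o(p)$ and $\sigma_2\cdot A+\dots+\sigma_\lambda\cdot A+\lambda\cdot A$ contains an interval $[-h',h']$ with $h'=(\lambda-\frac12)\alpha p-o(p)$. The remaining residues $\Gamma=(h,p-h)$ include only $o(p)$ elements of $S(A)$ and at least one element of its complement.

Fix $0<\epsilon<\alpha$ and suppose that some $a\in A$ lies at distance at least $\alpha p/2+\epsilon p$ from $0$. By symmetry, we may suppose that $\sigma_1a$ is represented by an integer $v\in[\alpha p/2+\epsilon p,p/2]$. Then $S(A)$ contains $[v-h',v+h']$. This interval has length at least $\epsilon p$, ends at least $\epsilon p-o(p)$ after $\Gamma$ begins and begins at least $\epsilon p-o(p)$ before $\Gamma$ ends. It must therefore either contain $\Gamma$ or share at least $\epsilon p-o(p)$ elements with it, both of which are impossible for large $p$. Hence, $A\subseteq[-\alpha p/2-o(p),\alpha p/2+o(p)]$, as required.
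\end{proof}

For sparse sets, we use instead a rectification theorem of Green and Ruzsa~\cite{GR06}, which implies that if $|A|=o(p)$ and $\min\{|A+A|,|A-A|\}=O(|A|)$, then $A$ is contained in a progression of length $o(p)$. In either case, what is left is a count in the integers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a sequence of counterexamples with $p\to\infty$. Writing $n=|A|$, we have $S(A)\neq\ZZ/p\ZZ$ and $|S(A)|\leq2\lambda(n-1)$ and we may assume that $n/p\to\alpha$. We apply Theorem~\ref{thm:stab} if $\alpha>0$ and the result of Green and Ruzsa if $\alpha=0$, noting that $|\sigma_1\cdot A+\sigma_2\cdot A|\leq|S(A)|$. After a dilation and a translation, we may then regard $A$ as a set of integers with $\{0,L\}\subseteq A\subseteq[0,L]$, where $L=n+o(p)$.

Let $A_i=A$ if $\sigma_i=1$ and $A_i=L-A$ if $\sigma_i=-1$ and consider the sets of integers
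\[U=A_1+\dots+A_\lambda\subseteq[0,\lambda L],\qquad V=U+\lambda\cdot A-\lambda L\subseteq[-\lambda L,\lambda L].\]
The image of $V$ in $\ZZ/p\ZZ$ is a translate of $S(A)$, so there is an integer $0<t<p$ whose residue class is missed by $V$. If $\alpha=0$, we take $t=(p-1)/2$, so that $t$ and $p-t$ both exceed $\lambda L$. If $\alpha>0$, then \eqref{eq:bulk} shows that $t$ and $p-t$ are both at least $\lambda L-o(p)$. Since $V$ contains $U$ and $U-\lambda L$ and the integers in $(t-p,t)$ are distinct modulo $p$,
\[|S(A)|\geq|U\cap[0,t)|+|(\lambda L-U)\cap[0,p-t)|-1.\]
We claim that each of the two sets on the right has at least $\lambda(n-1)+1$ elements, which gives the required contradiction. It is enough to consider the first, since the second is obtained from it by replacing each $A_i$ with $L-A_i$ and $t$ with $p-t$.

Because every $A_i$ contains $0$ and $L$, the set
\[T=A_1\cup(L+A_2)\cup\dots\cup((\lambda-1)L+A_\lambda)\]
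is a subset of $U$ with $\lambda(n-1)+1$ elements. If $t>\lambda L$, we are done. Otherwise, $\alpha>0$ and the elements of $T$ outside $[0,t)$ have the form $(\lambda-1)L+a$, where $a\in A_\lambda$ and $t-(\lambda-1)L\leq a\leq L$. We replace each such element with $t-a$, which lies in $[t-L,(\lambda-1)L]$.

Since $t\notin U$, the integer $t-a$ is not in $A_1+\dots+A_{\lambda-1}$. That set contains $T\cap[0,(\lambda-1)L]$, so $t-a\notin T$. On the other hand, $t-a=(\lambda-1)L-o(p)$, so $t-a\in U\cap[0,t)$ by \eqref{eq:bulk}. Different values of $a$ give different replacements, so $|U\cap[0,t)|\geq|T|$, proving the claim.
\end{proof}

Our proof gives no reasonable bound on how large $p$ must be, so it remains open whether Corollary~\ref{cor:kravitz} holds for every odd prime.

\medskip

Finally, one may ask how many undilated summands are really needed. Let $h(\lambda)$ be the least $h$ for which $|A+\dots+A+\lambda\cdot A|\geq\min\{(h+\lambda)|A|,p\}-o(p)$ for all $A\subseteq\ZZ/p\ZZ$, where there are $h$ copies of $A$ before the dilate. Theorem~\ref{thm:main} shows that $h(\lambda)\leq\lambda$ for prime $\lambda$ and, together with the construction in~\cite{F13}, that $h(2)=2$. In general, $h(\lambda)\geq\lambda/2$. Indeed, if $K=[0,\beta]\cup[\frac1\lambda,\frac1\lambda+\beta]$, then the corresponding sum lies in an arc of length $h/\lambda+(h+\lambda)\beta$. For $h<\lambda/2$, we may choose $\beta$ with $h/\lambda<(h+\lambda)\beta<1-h/\lambda$, making this length less than both $(h+\lambda)\mu(K)$ and $1$, and then take $A=\{a : a/p\in K\}$. It would be interesting to close this gap and to decide whether Theorem~\ref{thm:main} also holds for composite $\lambda$, where Lemma~\ref{lem:fibre} fails.

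\end{document}
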